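# Subensemble acceptance method across a first order phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subensemble acceptance method (SAM) relates cumulants measured in an acceptance to grand canonical susceptibilities, but it assumes a single phase. We extend it to a vapour coexisting with Fisher droplets at fixed particle number. One formula covers the stable, supersaturated and phase-separated regions, for cumulants of every order and for coordinate or momentum cuts, with proven error bounds. The distribution has two branches. One is given by the ordinary SAM. The other, for a small droplet, is given by the SAM with the nucleation barrier subtracted from the logarithm of the partition function. The noninteracting cluster model and the geometric "Minecraft" model follow as limits. We locate the density at which the ordinary SAM fails, which is lower for higher cumulants, and show that a droplet reverses the sign of the conservation correction. In momentum space there is a range of flow strengths in which the kurtosis shows phase separation while the scaled variance and skewness remain binomial.

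## 1 Introduction

Fluctuations in heavy ion collisions are measured in a part of a system whose total baryon number is fixed. The SAM [1,2] accounts for this constraint. For a subvolume fraction $\alpha$, with $\beta=1-\alpha$, it gives

$$\omega=\beta\,\omega_{GC},\qquad S\sigma=(1-2\alpha)\,S\sigma_{GC},\qquad \kappa\sigma^2=(1-3\alpha\beta)\,\kappa\sigma^2_{GC}-3\alpha\beta\,(S\sigma_{GC})^2, \tag{1}$$

where $GC$ refers to the grand canonical ensemble (GCE). Finite size corrections were derived in [3]. The most general version, SAM-3.0 [4], treats arbitrary observables and acceptances. It rests on a single saddle point, and its authors note that this can fail near a first order phase transition (FOPT).

For the mixed phase, Poberezhnyuk et al. [5] and Kuznietsov et al. [6] described the scaled variance by two separate models. They used noninteracting clusters in the nucleation region and a randomly placed liquid cube, the Minecraft model, in the spinodal region. Recently, cumulants of all orders were obtained for a subsystem coupled to an infinite reservoir [7], where $\Lambda\equiv\kappa_4/\kappa_2^2-\kappa_3^2/\kappa_2^3\to-2$ at coexistence. Global conservation is absent in that setting.

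It is known that a closed system of volume $V$ forms a droplet abruptly, at a particle excess of order $V^{3/4}$ [8,9]. For sums of independent variables, this transition and the Gaussian fluctuations around it were established in [10,11]. Such limit laws do not determine cumulants, which can be dominated by rare events or by corrections to the Gaussian.

Here we derive the cumulants themselves, to all orders, with exact conservation, and uniformly through the transition.

## 2 Fluctuations in the mixed phase

### 2.1 Vapour and droplets

Fix a subcritical temperature and let $\theta=(\mu-\mu_{\rm coex})/T$. Clusters of more than $K=V^{1/4}$ particles are called droplets, and everything else is the vapour. In the GCE at $\theta=0$, the numbers of droplets of size $k$ are Poisson variables, independent of each other and of the vapour. Their means are $Vg_k$, with the Fisher weights [12]

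$$g_k=A\,k^{-\tau}e^{-wk^{2/3}},\qquad A,w>0 .$$

For an extended droplet, $k$ is its particle excess over the vapour.

The vapour has $M$ particles, of which $Y$ are accepted. Each droplet independently adds $X_k\in[0,k]$ accepted particles. We study the accepted total $Q$ at fixed total particle number $N$.

The vapour enters through its GCE generating function, $\langle e^{\theta M+tY}\rangle=e^{Vp(\theta,t)}$. We require it to be a single phase in the following sense.

**(H)** For $\mathrm{Re}\,\theta$ between any fixed negative number and $2V^{-1/8}$, and $|\mathrm{Im}\,\theta|\le\pi$, all derivatives of $p$ at $t=0$ are bounded uniformly in $V$. For real $\theta$ in this range and $|\phi|\le\pi$,

$$\mathrm{Re}\,p(\theta+i\phi,0)-p(\theta,0)\le-c\phi^2 .$$

Throughout, $c$ and $C$ are positive constants independent of $V$ and $N$.

The noninteracting cluster gas with Fisher weights satisfies (H) for any acceptance. There $p=\sum_{k\le K}g_k(e^{k\theta}\langle e^{tX_k}\rangle-1)$. Since $k\,\mathrm{Re}\,\theta\le2V^{-1/24}k^{2/3}$, all derivatives are bounded, and the monomer term gives the inequality. Finitely many $g_k$ may be changed, provided $g_1>0$. Hypothesis (H) also allows an interacting vapour.

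Let $\rho(\theta)=\partial_\theta p(\theta,0)$ have inverse $\theta(\rho)$, and set $\rho_g=\rho(0)$, $\chi=\rho'(0)$. We take $\rho(\theta_1)\le N/V\le C$ for a fixed $\theta_1<0$, and define

$$D=N-\rho_gV,\qquad k_c=\left(\tfrac23w\chi V\right)^{3/4},$$

$$I(\rho,t)=\operatorname*{ext}_\theta\,[\theta\rho-p(\theta,t)],\qquad F(k)=wk^{2/3}+VI\!\left(\tfrac{N-k}{V},0\right).$$

Here "ext" denotes the value at the stationary point. For $D>1.8k_c$ the function $F$ has a local minimum at a point $k_*\asymp D$, as shown below. To leading order, $k_*$ is the larger root of

$$D=k_*+k_c^{4/3}k_*^{-1/3}. \tag{2}$$

### 2.2 Generalized SAM

We call an event *negligible* if its probability is at most $e^{-cV^{1/6}}$. Since $Q\le N$, such events change each cumulant by less than any power of $V$.

**Theorem.** Assume (H) and let $V\to\infty$.

(i) Up to negligible events, there is either no droplet or exactly one, with $|k-k_*|\le V^{3/5}$. The probability $q$ of the second case can be set to $0$ for $D\le1.8k_c$ and to $1$ for $D\ge2.2k_c$. In between,

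$$\frac{q}{1-q}=(1+o(1))\,R,\qquad R=VAk_*^{-\tau}\sqrt{\frac{2\pi}{F''(k_*)}}\;e^{F(0)-F(k_*)}. \tag{3}$$

(ii) For $D<2.2k_c$, the cumulants of $Q$ without a droplet are $G_0^{(n)}(0)+O(1)$, where

$$G_0(t)=\operatorname*{ext}_\theta\,[Vp(\theta,t)-\theta N]. \tag{4}$$

(iii) Let the droplet carry a label $y$, such as its position, whose distribution does not depend on $k$. Given $y$, let $X_k$ be binomial with probability $u_y(k)$, where $|k^j\partial_k^ju_y|\le C_j$ for all $j$. Put $\ell(u,t)=\ln(1-u+ue^t)$. The cumulants of $Q$ in the presence of a droplet with label $y$ are $G_y^{(n)}(0)+O\big((V/k_*)^n\big)$, where

$$G_y(t)=\operatorname*{ext}_{\theta,k}\,\big[Vp(\theta,t)+k\theta+k\,\ell(u_y(k),t)-wk^{2/3}-\theta N\big], \tag{5}$$

and the stationary point is the one with $k=k_*$ at $t=0$.

With these errors, and with each $G$ shifted to vanish at $t=0$, the result reads

$$\langle e^{tQ}\rangle\simeq(1-q)\,e^{G_0(t)}+q\,\big\langle e^{G_y(t)}\big\rangle_y . \tag{6}$$

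Equation (4) is the SAM-3.0 formula [4], which contains Eq. (1). Part (iii) covers pointlike droplets in any acceptance. It also covers extended droplets when the acceptance probability depends smoothly on position, as it does for momentum cuts.

If $u_y$ does not depend on $k$, the variable $k$ can be eliminated:

$$G_y(t)=\operatorname*{ext}_\theta\big[Vp(\theta,t)+\Omega\big(\theta+\ell(u_y,t)\big)-\theta N\big],\qquad \Omega(\theta)=-\frac{4w^3}{27\theta^2}. \tag{7}$$

The quantity $-T\Omega$ is the classical nucleation barrier. The SAM-3.0 recursion therefore applies on the droplet branch once derivatives of $\Omega$ are added to the GCE cumulants.

### 2.3 Derivation

We use the following bound twice. Let $J(r)=\int B(x,r)e^{-\lambda\psi(x,r)}dx$ with $\lambda$ large. Suppose that at a given $r$:

- $\mathrm{Re}\,\psi\ge cx^2$, and all $r$-derivatives of $\psi$ are $O(x^2)$;
- $B$ and its $r$-derivatives are bounded;
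- $J\ge c\lambda^{-1/2}$.

Then $|\partial_r^nJ|\le C\int(1+\lambda x^2)^ne^{-c\lambda x^2}dx=O(\lambda^{-1/2})$, so that

$$\partial_r^n\ln J=O(1),\qquad n\ge1. \tag{8}$$

The same holds with several parameters.

**Step 1: the vapour at fixed $M=\rho V$.** Choose $\theta$ such that $\partial_\theta p(\theta,t)=\rho$. Fourier inversion gives

$$\langle e^{tY}\delta_{M,\rho V}\rangle=e^{-VI(\rho,t)}J(\rho,t),\qquad J=\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,e^{-V\psi},$$

$$\psi=p(\theta,t)+i\phi\rho-p(\theta+i\phi,t).$$

By (H), $\partial_\theta^2p\ge2c$ at $t=0$. Hence $\theta(\rho,t)$ has bounded derivatives, and Laplace's method gives $J(\rho,0)=(2\pi V\partial_\theta^2p)^{-1/2}(1+o(1))$.

For all $\rho$ and $t$, the function $\psi$ vanishes to second order at $\phi=0$. Its derivatives in $(\rho,t)$ are thus $O(\phi^2)$, and by Eq. (8) those of $\ln J$ are $O(1)$. Setting $M=N$ proves (ii).

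**Step 2: there is at most one droplet.** For $k\le l$ we have $(k+l)^{2/3}\le l^{2/3}+\frac23k^{2/3}$, so $g_kg_l\le Ck^{|\tau|}e^{-wk^{2/3}/3}g_{k+l}$. Therefore

$$\sum_{k+l=m,\;k,l>K}g_kg_l\le e^{-cV^{1/6}}g_m .$$

Let $W(N)$ be the GCE probability of $N$ particles in total. At fixed $N$, the mean number of droplets of size $m$ is $Vg_mW(N-m)/W(N)$. The mean number of ordered pairs with sizes $(k,l)$ is $V^2g_kg_lW(N-k-l)/W(N)$.

The mean number of pairs is thus at most $Ve^{-cV^{1/6}}$ times the mean number of droplets, which is at most $N$. Having two or more droplets is negligible.

**Step 3: the vapour stays in the range of (H).** Let $\theta_0=\theta(N/V)$ if $D<0$, and $\theta_0=0$ otherwise. Multiply all canonical weights by the constant $e^{\theta_0N-Vp(\theta_0,0)}$. The vapour weights become GCE probabilities at $\theta_0$, and the droplet weights do not increase.

Call a droplet size $k$ *admissible* if $(N-k)/V$ lies between $\rho(\theta_0-V^{-1/8})$ and $\rho(\theta_0+V^{-1/8})$. Here $k=0$ means no droplet. By Chernoff's inequality and $1+V\sum_{k>K}g_k\le2$, the inadmissible sizes have total weight at most $Ce^{-cV^{3/4}}$.

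The total weight of all configurations is at least $e^{-CV^{2/3}}$. To see this, use Step 1 with $k=0$ if $D\le2K$, and with $k=\lfloor D\rfloor$ otherwise. Inadmissible sizes are therefore negligible.

For admissible sizes, the weights are proportional to

$$e^{-F(0)}J(\tfrac NV,0)\quad(k=0),\qquad VAk^{-\tau}e^{-F(k)}J(\tfrac{N-k}V,0)\quad(k>K). \tag{9}$$

**Step 4: the droplet size.** If $D\le0$, then $F(k)-F(0)\ge wk^{2/3}$, because $I(\rho,0)$ decreases for $\rho<\rho_g$. Droplets are then negligible.

Let $D>0$, and put $s=k/k_c$, $d=D/k_c$. For admissible $k$ we have $\theta(\frac{N-k}V)=(1+o(1))\frac{D-k}{\chi V}$. If $k=0$ is admissible and $k\le D$, integration gives

$$F(k)-F(0)=wk^{2/3}\Big[1-(1+o(1))\tfrac13s^{1/3}(2d-s)\Big]. \tag{10}$$

The maximum of $\frac13s^{1/3}(2d-s)$ is $(d/2)^{4/3}$, attained at $s=d/2$. For $k>D$, both terms of $F$ increase, and the vapour gains no more free energy than at $k=D$. Hence for $d\le1.8$ we have $F(k)-F(0)\ge ck^{2/3}$ for all admissible $k$, and droplets are again negligible.

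For $d>1.8$ we use

$$\chi VF'=k_c\big[s^{-1/3}-(1+o(1))(d-s)\big],\qquad \chi VF''=1+o(1)-\tfrac13s^{-4/3}.$$

These show three things:

- $F$ is concave for $s\le0.4$;
- $F$ decreases for $0.4\le s\le0.6$, where $s^{-1/3}+s<1.79$;
- $F''\ge c/V$ for $s\ge0.5$.

In the last region, $F'<0$ at the smallest admissible point and $F'(D)>0$. So $F$ has a unique minimum $k_*>0.6k_c$ there, which obeys Eq. (2), and $F(k)-F(k_*)\ge c(k-k_*)^2/V$. Sizes $k\ge k_c/2$ with $|k-k_*|>V^{3/5}$ are therefore negligible.

It remains to treat $k<k_c/2$. If $D>V^{4/5}$, these sizes, including $k=0$, have $F(k)\ge cD^2/V\gg wD^{2/3}\ge F(k_*)$ and are negligible.

If $D\le V^{4/5}$, they are all admissible, and $F\ge\min\{F(K),F(k_c/2)\}$ on $[K,k_c/2]$. Moreover,

$$F(K)-F(0)\ge wK^{2/3}-KV^{-1/8}\ge cV^{1/6},\qquad F(k_c/2)-F(k_*)\ge cV^{1/2}.$$

So this interval is negligible too. For $d\ge2.2$, Eq. (10) at $k=D/2$ gives $F(0)-F(k_*)\ge cV^{1/2}$, which removes $k=0$.

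Finally, for $1.8<d<2.2$ we have $F'''=O(V^{-7/4})$, so $F''$ is constant up to a factor $1+o(1)$ for $|k-k_*|\le V^{3/5}$. The ratio of the two $J$ factors in Eq. (9) tends to one. The Gaussian sum gives Eq. (3), which proves (i).

**Step 5: the droplet branch.** Let $\eta$ be a smooth cutoff, equal to one for $|k-k_*|\le V^{3/5}$ and to zero for $|k-k_*|\ge2V^{3/5}$. Up to negligible events and normalization, the generating function at fixed $y$ is

$$S(t)=\sum_k\eta\,k^{-\tau}J(\tfrac{N-k}V,t)\,e^{-F(k,t)},$$

$$F(k,t)=wk^{2/3}-k\,\ell(u_y(k),t)+VI(\tfrac{N-k}V,t).$$

On the support of $\eta$ we have $F'=O(V^{-2/5})$ and $F''=O(1/V)$, and each further $k$-derivative of $F$ brings a factor $1/k_*$. So in any $t$-derivative of the summand at $t=0$, each $k$-derivative gains at least a factor $V^{-2/5}$. By Poisson summation, the sum can be replaced by an integral, with a relative error smaller than any power of $V$.

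Now rescale:

$$\delta=k_*/V,\qquad k=k_*z,\qquad t=\delta r,\qquad \lambda=k_*^2/V,\qquad F(k,t)-F(k_*,t)=\lambda f(z,r).$$

Writing $\theta(\rho,t)=\partial_\rho I$, we obtain

$$\partial_zf=\delta^{-1}\Big[\tfrac23wk^{-1/3}-\partial_k(k\ell)-\theta\big(\tfrac{N-k}V,t\big)\Big].$$

Each term in the bracket is $O(\delta)$, together with all its derivatives in $(z,r)$ at $r=0$:

- For the first term, this holds because $k_*\ge cV^{3/4}$.
- For the second, it follows from $\ell(u,0)=0$ and the bounds on $u_y$.
- The third equals $\frac23wk_*^{-1/3}$ in magnitude at $(z,r)=(1,0)$, and each derivative brings a factor $\delta$.

Also $\partial_z^2f=VF''\ge c$ at $r=0$. The stationary point $z(r)$ therefore has bounded derivatives.

Shift $z=z(r)+x$ and put $\psi=f(z,r)-f(z(r),r)$. This function vanishes to second order at $x=0$ for every $r$. By Step 1, the logarithm of the amplitude $k^{-\tau}J$ has bounded derivatives. Derivatives of $\eta$ are supported where $e^{-\lambda\psi}\le e^{-cV^{1/5}}$, and can be dropped.

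Equation (8) now shows that $\ln S(t)+\operatorname{ext}_kF(k,t)$ has $r$-derivatives $O(1)$, and hence $t$-derivatives $O(\delta^{-n})$. Since $-\operatorname{ext}_kF=G_y$, this proves (iii). ∎

### 2.4 Cumulants along the isotherm

The leading behaviour does not require the smoothness assumed in (iii). Suppose that $X_k/k$ converges in distribution to a variable $P$ for $k=k_*(1+o(1))$. Define

$$Z=P-\tilde\alpha,\qquad \tilde\alpha=\partial_\theta\partial_tp(0,0)/\chi .$$

Let $\xi$ be an independent variable, equal to $1$ with probability $q$ and to $0$ otherwise.

**Corollary.** For $n\ge2$,

$$\kappa_n[Q]=(1-q)\,G_0^{(n)}(0)+k_*^n\big\{\kappa_n[\xi Z]+o(q)\big\}+O(1), \tag{11}$$

where the first term is omitted for $D\ge2.2k_c$ and the second for $D\le1.8k_c$.

*Proof.* The case $D\le1.8k_c$ is (ii). By Step 1, at fixed $M$ the vapour has central moments $O(V^{j/2})$, and its mean changes with $M$ at the rate $\tilde\alpha+o(1)$. For $D\ge2.2k_c$, this gives $Q=\text{const}+X_k+o(k_*)$ in every moment, and Eq. (11) follows.

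In the remaining range, center $Q$ at its mean without a droplet. Its moments are then $o(k_*^j)$ without a droplet and $k_*^j(\langle Z^j\rangle+o(1))$ with one. Let $U(t)$ be the ratio of the generating functions with and without a droplet. It follows that $U^{(j)}(0)=k_*^j(\langle Z^j\rangle+o(1))$.

The full cumulant generating function is the droplet-free one plus $\ln[1+q(U-1)]$. Every term in the derivatives of this logarithm contains a factor $q$, and $qV=k_*^n\,o(q)$. This gives Eq. (11). ∎

**Where the ordinary SAM ends.** By Eq. (10), $R=1$ at a point $N_c$ where $D\simeq2k_c$ and $k_*\simeq k_c$. There

$$\frac{d\ln R}{dN}\simeq\theta\big(\tfrac NV\big)-\theta\big(\tfrac{N-k_*}V\big)\simeq\frac{k_c}{\chi V}.$$

If $\langle Z^n\rangle$ stays away from zero, the droplet term in Eq. (11) reaches the size $V$ of the SAM term when $qk_c^n\sim V$. This happens at

$$N_n= N_c-(1+o(1))\Big(\frac{3n}4-1\Big)\frac{\chi V}{k_c}\ln V . \tag{12}$$

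In equilibrium, the cluster model with Eq. (1) is thus valid only up to a supersaturation of order $V^{-1/4}$. Higher cumulants leave it first, while droplets are still rare.

**Small droplet.** Consider a subvolume of a homogeneous periodic box, with $D\ll V$. Then $\tilde\alpha=\alpha$, and $P$ equals $1$ with probability $\alpha$ and $0$ otherwise. The droplet contributions are

$$\kappa_2\simeq q\alpha\beta k_*^2,\qquad \kappa_3\simeq q\alpha\beta(1-2\alpha)k_*^3,\qquad \kappa_4\simeq q\alpha\beta\,[1-3(1+q)\alpha\beta]\,k_*^4 .$$

If $q$ stays away from zero, the acceptance cancels in the combination of Ref. [7]:

$$\Lambda\to\frac1q-3 . \tag{13}$$

With conservation, $\Lambda$ therefore measures the droplet probability. It reaches $-2$ only at $q=1$.

**Macroscopic droplet.** For $D\propto V$ we have $k_*\simeq D$. A droplet of excess density $\rho_l-\rho_g$ fills the fraction $x=D/[V(\rho_l-\rho_g)]$ of the box. Equation (11) gives $\kappa_n=D^n(\kappa_n[P]+o(1))$, where $P$ is the fraction of the droplet inside the subvolume.

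Take an aligned rectangular subvolume and droplet, with relative edges $a_i$ and $b_i$. The overlaps along the three axes are independent. Each lies between $o_-=\max(0,a+b-1)$ and $o_+=\min(a,b)$. It has atoms of weights $|1-a-b|$ and $|a-b|$ at these two points, and density $2$ in between. Hence

$$\langle P^j\rangle=x^{-j}\prod_{i=1}^3m_j(a_i,b_i),\qquad m_j=|1-a-b|\,o_-^j+|a-b|\,o_+^j+\frac{2\,(o_+^{j+1}-o_-^{j+1})}{j+1}. \tag{14}$$

For cubes and $j=2$ this is the Minecraft formula of [6]. Here it is derived from the cluster partition function and extended to all orders.

**Reversal of the conservation correction.** Part (iii) also resolves effects below the accuracy of Eq. (11). Consider pointlike noninteracting clusters, so that $p(\theta,t)=\alpha p(\theta+t,0)+\beta p(\theta,0)$. Select events whose droplet lies outside the subvolume, so that $u_y=0$.

For $D\asymp k_c$, both $\theta$ and $t$ scale as $V^{-1/4}$ in Eq. (7). We may then expand $p$ to second order, with relative error $O(V^{-1/4})$. Let $\theta_*(D)$ be the smaller positive root of $\chi V\theta+\Omega'(\theta)=D$. The stationary point is $\theta_*(D-\alpha\chi Vt)$, and for $n\ge2$

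$$\kappa_n=\delta_{n2}\,\alpha\chi V-(-\alpha\chi V)^n\,\frac{d^{\,n-1}\theta_*}{dD^{\,n-1}}+O\big(V^{(n+1)/4}\big). \tag{15}$$

The total susceptibility is negative: $\chi V+\Omega''=-\gamma\chi V$, with $\gamma=3(k_*/k_c)^{4/3}-1>0$. Thus

$$\kappa_2\simeq\alpha\chi V\Big(1+\frac\alpha\gamma\Big),\qquad \kappa_3\simeq\frac{12\alpha^3k_*}{\gamma^3\theta_*^2}.$$

At the transition $\gamma=2$, so the SAM factor $1-\alpha$ becomes $1+\alpha/2$. This variance agrees with the Gaussian bulk limit found for the zero-range process in [11]. A related link between negative susceptibility and abnormal fluctuations appears in [13].

The higher cumulants in Eq. (15) scale as $V^{(n+2)/4}$. They are superextensive even though the subvolume contains only vapour.

## 3 Fluctuations in heavy ion collisions

Experiments apply cuts in momentum. Transport calculations [5,14] found that at low energies the FOPT signal is then lost in $\omega$ and $S\sigma$, but begins to appear in $\kappa\sigma^2$. We now derive this ordering.

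Take $N$ particles with arbitrarily correlated positions, and with momenta that are independent given the positions. A particle at $\mathbf r$ is accepted with probability $\alpha+\varepsilon h(\mathbf r)$, where $|h|\le1$ and $\langle\sum_ih(\mathbf r_i)\rangle=0$. The parameter $\varepsilon$ measures the space-momentum correlation and vanishes without flow.

As in the usual factorial cumulant treatment of acceptance [15], define $\hat C_m$ by

$$\ln\Big\langle\prod_i\big(1+zh(\mathbf r_i)\big)\Big\rangle=\sum_{m\ge2}\hat C_m\frac{z^m}{m!}.$$

Let $v(t)=(e^t-1)/[1+\alpha(e^t-1)]$. Each particle contributes the factor $[1+\alpha(e^t-1)][1+\varepsilon v(t)h]$ to $\langle e^{tQ}\rangle$. Hence, exactly,

$$\ln\langle e^{tQ}\rangle=N\ell(\alpha,t)+\sum_{m\ge2}\hat C_m\frac{[\varepsilon v(t)]^m}{m!}. \tag{16}$$

The first term is the binomial baseline. The deviations from it are

$$\begin{aligned}\Delta\kappa_2&=\varepsilon^2\hat C_2,\\ \Delta\kappa_3&=\varepsilon^3\hat C_3+3(1-2\alpha)\varepsilon^2\hat C_2,\\ \Delta\kappa_4&=\varepsilon^4\hat C_4+6(1-2\alpha)\varepsilon^3\hat C_3+(7-36\alpha\beta)\varepsilon^2\hat C_2 .\end{aligned}$$

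Since $|\hat C_m|\le CN^m$, every state obeys

$$|\Delta\kappa_n|\le C\big[(\varepsilon N)^2+(\varepsilon N)^n\big]. \tag{17}$$

No interaction or collision history can therefore compete with the $O(N)$ baseline in $\kappa_n$ when $\varepsilon\ll N^{1/n-1}$.

Now take the system of Sec. 2 with $D\ge2.2k_c$. Let $H$ be the limiting average of $h$ over the randomly placed droplet. Apply Eq. (11) at the fixed value $\varepsilon_0=\min(\alpha,\beta)$, and solve the triangular relations (16) for $\hat C_m$. This gives $\hat C_m=k_*^m(\kappa_m[H]+o(1))$. For any $\varepsilon$ with $\varepsilon k_*\to\infty$ it follows that

$$\Delta\kappa_n=(\varepsilon k_*)^n\big(\kappa_n[H]+o(1)\big). \tag{18}$$

If $\kappa_n[H]\ne0$, the signal exceeds the baseline precisely when $\varepsilon\gg V^{1/n}/k_*$. A macroscopic droplet thus attains the order allowed by Eq. (17). In particular, if $\kappa_4[H]\neq0$ and

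$$V^{1/4}\ll\varepsilon k_*\ll V^{1/3}, \tag{19}$$

then $\omega$ and $S\sigma$ tend to their binomial values while $|\kappa\sigma^2|$ diverges. This is the ordering seen in [5,14].

The HADES proton cumulants [16] depend binomially on the rapidity window [17]. The susceptibilities extracted from them are large and alternate in sign [18]. Nuclear fragments were suggested in [5] as a possible source of these large fluctuations, and their effect can be calculated in the cluster gas.

Count only free particles, each with probability $\alpha$. Then $X_k=0$ for $k\ge2$, the dependence on $\alpha$ is exactly binomial, and $Z=-\alpha g_1/\chi$. For fixed $0<q<1$, Eq. (11) gives

$$\kappa_n=\Big(-\frac{\alpha g_1k_c}{\chi}\Big)^n\big(\kappa_n[\xi]+o(1)\big). \tag{20}$$

For $q<(3-\sqrt3)/6$, the signs of $\kappa_2,\kappa_3,\kappa_4$ are $+,-,+$. Equation (20) has the two-component form proposed in [19], but the weight and separation of the components are now fixed by the droplet parameters. We do not claim that this mechanism operates at HADES conditions.

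## 4 Summary

Equation (6) extends the SAM through the condensation transition, for cumulants of every order and with controlled errors. It contains the cluster and Minecraft descriptions of [5,6] as limits, and it supplies the crossover between them. It also gives the order-dependent onset (12), the droplet probability (13), and the superextensive vapour cumulants (15). In momentum space, the kurtosis can detect phase separation at weaker flow than the variance or skewness.

The theorem concerns equilibrium at large volume, on the droplet side of the coexistence region. It assumes Fisher droplets that are independent of each other and of the vapour before the particle number is fixed, and it takes the droplet shape as an input. Its numerical accuracy for a few hundred particles has not been tested. Equations (16) and (17) need none of these assumptions.
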